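\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathfrak C}
\newcommand{\emp}{\varnothing}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\K{\mathcal K}

\begin{document}

\title{Regular normal forms of optimal length for Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a regular set of normal forms for Thompson's group $V$
in which an element given by trees with $N$ leaves is written with
$O(N\log N)$ letters. This order is best possible. In particular, an
element at distance $n$ from the identity has a normal form of length
$O(n\log n)$. We show that the latter bound is also sharp among regular
languages whose words do not pass through elements with much larger
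trees. The reason is that the $k$th power of an element with $N$ leaves
has word length $O(kN+N^3)$, with no logarithm in the first term. We also
obtain a regular set of normal forms of linear length for Thompson's
group $T$.
\end{abstract}

\maketitle

\section*{Introduction}

Elements of Richard Thompson's groups $F<T<V$ are given by pairs of
finite binary trees with a bijection between their leaves; see \cite{CFP}.
In $F$ and $T$, the word length of a nontrivial element is comparable to
the number $N$ of leaves \cite{BCST}. In $V$ the bijection is arbitrary and
the geometry is different. Birget \cite{Bir} proved that the word length
is $O(N\log N)$ and that this order is attained.

A regular set of normal forms, or rational cross-section, of a group is a
regular language that contains exactly one word for each element
\cite{Gil,Bod}. Every automatic group has such a language, and its words are
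geodesic up to a constant factor \cite{ECHLPT}. Guba and Sapir \cite{GS}
constructed a regular set of normal forms for $F$, and Burillo and Guba
\cite{BG} extended the construction to the groups $F(p)$. It was later
shown that $F$ is autostackable \cite{CGHJS}. On the other hand, $F$ has no
regular set of geodesic normal forms in its standard generators \cite{CET},
and it has recently been proved that $F$ is not automatic \cite{NA}.

We do not know of any regular set of normal forms for $V$ in the
literature, of any length. To write an element of $V$ with $O(N\log N)$
letters one has to sort the leaves efficiently. The usual sorting
procedures count, return to marked positions, and decide when to stop. A
finite automaton cannot do these things, since it does not see the tree
that it is working on. In addition, different runs of the automaton must
give different elements.
\vspace{1ex}

In this paper we determine how short the words of a regular set of normal
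forms for $V$ can be. We construct one in which an element with $N$ leaves
is written with $O(N\log N)$ letters. Thus Birget's optimal bound is
attained by a finite automaton with unique representatives. A regular part
of this language is a set of normal forms of linear length for $T$.

In terms of the word length $n$, our normal forms have length
$O(n\log n)$. A counting argument cannot show that this is necessary, since
geodesic normal forms exist. We prove that it is necessary for every
regular language that maps onto $V$ and is \emph{tame}, which means that
the prefixes of a word have at most a constant times as many leaves as the
word itself. Our language is tame, so $n\log n$ is the exact answer in this
class. We do not know whether tameness can be dropped from this lower
bound.

The lower bound comes from a property of the word metric of $V$ that has
independent interest. Cyclic subgroups of $V$ are known to be undistorted
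\cite{BBG}. We show that translation length is comparable to the rate at
which the powers of an element acquire leaves, with constants that do not
depend on the element. So the factor $\log N$ in the word length disappears
when one passes to powers.

Two ideas are borrowed. Our automaton shortens each path that it follows,
and we measure the gain by a sum of logarithms of sizes of subtrees. This
is the method of Sleator and Tarjan \cite{ST} for splay trees; we need a
version that never goes back along the path. To study powers we use
the closed strand diagrams of Belk and Matucci \cite{BM}, regarded as
networks of queues in the manner of Kahn \cite{Kahn}.

The paper is organized as follows. Section \ref{prel} fixes notation. In
Section \ref{secF} we recall the normal form of \cite{GS,BG} and check that
it has linear length. In Section \ref{cosets} we construct a regular set of
representatives for the cosets of $F$ in $V$, and in Section \ref{length} we
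estimate their length. Section \ref{powers} deals with powers. The lower
bound is proved in Section \ref{lower}.

\section{Preliminaries}
\label{prel}

Let $\CC=\{0,1\}^{\mathbb N}$, ordered lexicographically. A \emph{cone} is a
set $u\CC$, where $u$ is a finite binary word. An \emph{item} is an
injective map $a\colon\CC\to\CC$ for which there are a partition of $\CC$
into cones $u_1\CC,\dots,u_N\CC$ and words $w_1,\dots,w_N$ such that
\begin{equation}\label{table}
a(u_ix)=w_ix\qquad(1\le i\le N,\ x\in\CC).
\end{equation}
The surjective items form the group $V$, with product $gh=g\circ h$. The
subgroups $F$ and $T$ consist of the elements that preserve the linear
order and the cyclic order of $\CC$, respectively.

For $g\in V$, let $N(g)$ be the least possible $N$ in (\ref{table}). This is
the number of leaves in each tree of the reduced diagram of $g$. We have
$N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)-1$.

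Fix a finite symmetric generating set $S$ of $V$, and let $|g|$ be the word
length. Logarithms are to the base $2$. Unless stated otherwise, constants
depend only on $S$. Subadditivity of $N$ gives
\begin{equation}\label{Nle}
N(g)\le 1+O(|g|).
\end{equation}
The permutations of a fixed partition into $m$ cones give $m!$ elements
with $N(g)\le m$, whereas balls grow at most exponentially. So there is
$c_0>0$ such that, for every $m\ge2$, some $g\in V$ satisfies
\begin{equation}\label{count}
N(g)\le m,\qquad |g|\ge c_0m\log m.
\end{equation}

For an item $a$ and a binary word $u$, let $a|u$ be the item
$x\mapsto a(ux)$. If $a$ and $b$ have disjoint images, their \emph{pair}
$(a,b)$ is the item with $(a,b)|0=a$ and $(a,b)|1=b$. Every item is the
pair of its \emph{halves} $a|0$ and $a|1$. We also use an empty symbol
$\emp$, with the convention $(a,\emp)=(\emp,a)=a$. An expression built by
pairing is regarded as a finite binary tree with items at its leaves.

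Each item transfers the order of $\CC$ to its image. We call the result the
\emph{order of the item}. Pairing concatenates orders. Two elements
$g,h\in V$ have the same order if and only if $gF=hF$.

Let $t$ and $t'$ be trees whose leaves are labelled bijectively by the same
$p$ variables. Let $u_i$ and $u_i'$ be the addresses of the $i$th variable
in $t$ and $t'$, and define $h\in V$ by $h(u_i'x)=u_ix$. Then
$$
t(a_1,\dots,a_p)\circ h=t'(a_1,\dots,a_p)
$$
for all items $a_1,\dots,a_p$ with disjoint images. We call this a
\emph{rearrangement} of $p$ items. Thus a rearrangement is right
multiplication by an element $h$ that does not depend on the items, and
$N(h)\le p$.
\vspace{1ex}

We write $\pi(w)$ for the value of a word $w$ in $V$, and $\ell(w)$ for its
number of letters. A \emph{regular set of normal forms} is a regular
language $\L\subseteq S^*$ that $\pi$ maps bijectively onto $V$. For any
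language $\L$, put
$$
\Lambda_\L(n)=\sup\{\,\ell(w)\mid w\in\L,\ |\pi(w)|\le n\,\}.
$$
We say that $\L$ is \emph{tame} if there is $K\ge1$ such that
$N(\pi(w'))\le K\,N(\pi(w))$ for every $w\in\L$ and every prefix $w'$ of $w$.

To construct normal forms we may use any finite alphabet whose letters have
values in $V$. Indeed, replace each letter by a fixed word in $S$ with the
same value. This preserves regularity, uniqueness of representatives and
tameness, and it multiplies lengths by at most a constant.

\section{The length of normal forms in $F$}
\label{secF}

The group $F$ has generators $x_0,x_1,\dots$ and relations
$x_jx_i=x_ix_{j+1}$ for $i<j$. Consider the rewriting rules
$$
x_i^\ve x_i^{-\ve}\to1,\qquad
x_j^\ve x_i\to x_ix_{j+1}^\ve,\qquad
x_{j+1}^\ve x_i^{-1}\to x_i^{-1}x_j^\ve,
$$
where $\ve=\pm1$, and $j>i$ in the last two rules. Given a word $w$ in the
$x_i^{\pm1}$, replace each $x_j^\ve$ with $j\ge1$ by
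$x_0^{-(j-1)}x_1^\ve x_0^{j-1}$ and cancel adjacent letters $x_0$ and
$x_0^{-1}$. Denote the result by $\widehat w$. We use the following theorem
of Guba and Sapir \cite{GS}, in the form given in \cite[Section 5]{BG}.

\begin{thm}
\label{GS}
The above rules terminate, and each element of $F$ is represented by
exactly one irreducible word. The words $\widehat w$, with $w$ irreducible,
form a regular language $\L_F$ that contains exactly one word for each
element of $F$.
\end{thm}

\begin{lem}
\label{linF}
The word of $\L_F$ representing $f\in F$ has at most $12N(f)$ letters.
\end{lem}

\proof
Let $N=N(f)$. The standard normal form of $f$ has at most $2N$ letters, all
with subscripts at most $N$ \cite[Theorem 2.5]{CFP}. Apply the rules to it
until an irreducible word $w=x_{i_1}^{\ve_1}\cdots x_{i_m}^{\ve_m}$ is
reached. No rule increases the length, so $m\le2N$. We may assume $m\ge1$.

Assign to each letter of a word its subscript plus the number of letters
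to its right. None of the three rules increases the maximum of these
numbers. Hence $i_m\le3N$.

Put $d_k=\max(i_k-1,0)$. The length of $\widehat w$ is at most $m$ plus the
total variation of the sequence $0,d_1,\dots,d_m,0$. This variation is
twice the total descent. Irreducibility gives $i_{k+1}\ge i_k-1$, so the
total descent is at most $m+i_m$. Therefore
$\ell(\widehat w)\le3m+2i_m\le12N$.
\endproof

\section{A regular set of coset representatives}
\label{cosets}

We are going to describe a machine that produces each coset $gF$ exactly
once. A \emph{configuration} of the machine is a triple $(o,c,a)$ of items
whose images partition $\CC$; the entries $o$ and $c$ may be empty. It
stands for the element $((o,c),a)$ of $V$. The entry $o$ is the output, $a$
is the item being examined, and $c$ is temporary storage. The initial
configuration is $(\emp,\emp,\mathrm{id})$.

Let $v=\ve_1\cdots\ve_r$ be a binary word. Its \emph{side items} in $a$ are
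the items $a|\ve_1\cdots\ve_{i-1}(1-\ve_i)$ for $1\le i\le r$. Such an item
lies on the left if $\ve_i=1$, and on the right if $\ve_i=0$. Pair all the
left side items into one item $\lambda$, keeping the order in which they
occur in $a$ and bracketing from the right. Form $\rho$ from the right side
items in the same way. Either of $\lambda,\rho$ may be empty. The order of
$a$ is the concatenation of the orders of $\lambda$, $a|v$ and $\rho$.

The machine has the following instructions, where $v$ has length at most $3$:
\begin{align*}
R_v&\colon\ (o,c,a)\mapsto\bigl(o,\ ((\rho,c),\lambda),\ a|v\bigr),\\
R&\colon\ (o,c,a)\mapsto\bigl(o,\ \emp,\ (a|1,(c,a|0))\bigr),\\
K_v&\colon\ (o,c,a)\mapsto\bigl((o,\lambda),\ (\rho,c),\ a|v\bigr),\\
K&\colon\ (o,c,a)\mapsto\bigl((o,a|0),\ \emp,\ (a|1,c)\bigr).
\end{align*}
Any binary word $u$ is uniquely written as $v_1\cdots v_qv_{q+1}$, where
$v_1,\dots,v_q$ have length $3$ and $v_{q+1}$ has length at most $2$. Put
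$$
R(u)=R_{v_1}\cdots R_{v_{q+1}}R,\qquad K(u)=K_{v_1}\cdots K_{v_{q+1}}K.
$$
Instructions are executed from left to right. We call $R(u)$ a
\emph{rotation} and $K(u)$ a \emph{cut}; both are called \emph{blocks}. The
set $\R$ of all rotations and the set $\K$ of all cuts are regular
languages. So is
$$
\M=(\{1\}\cup\R)\,(\K\R)^*,
$$
where $1$ is the empty word.

Once we know which of $o$ and $c$ are empty, an instruction is a
rearrangement of at most six items. So it is right multiplication by a fixed
element of $V$. Moreover, which entries are empty after an instruction
depends only on the instruction and on which entries were empty before it.
A finite automaton can therefore attach this information to each letter.
In this way $\M$ becomes a regular language over a finite alphabet with
values in $V$, and the value of a prefix is the configuration that it
produces.

Let us find the effect of a block. The points $u01^\infty$ and
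$u10^\infty$ are consecutive in $\CC$. They divide the order of $a$ into a
nonempty initial part $a_<$ and a nonempty final part $a_>$. Different words
$u$ give different divisions. At the beginning of a block, $c$ is empty.
During a rotation, $c$ consists of the right side items passed so far,
followed by the left ones, each group in its original order. Hence:
\begin{itemize}
\item $R(u)$ leaves $o$ unchanged and replaces the order $a_<a_>$ of $a$ by
$a_>a_<$;
\item $K(u)$ appends $a_<$ to the order of $o$ and leaves $a$ with the order
$a_>$.
\end{itemize}

\begin{lem}
\label{uniq}
Distinct words of $\M$ have values in distinct cosets $gF$.
\end{lem}

\proof
Take a word of $\M$, and let $\prec$ be the order of its value. We show
that $\prec$ determines the word, block by block.

The output is only extended on the right, so between blocks it is an
initial segment for $\prec$. Say that $a$ is \emph{aligned} if its first
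point is the $\prec$-first point of its image. If the word ends at a given
moment, or if the next block is a cut, then $a$ is aligned.

A rotation is followed by a cut or by the end of the word, so $a$ is
aligned after it. A rotation changes the first point of $a$, so $a$ is not
aligned before it. Thus the next block is a rotation exactly when $a$ is
not aligned. Different rotations give different first points, so this
rotation is determined.

Now let $a$ be aligned. If the word ends, then the order of $a$ agrees with
$\prec$. Otherwise the next block is a cut $K(u)$. Then $a_<$ is a common
initial segment of the order of $a$ and of $\prec$ restricted to the image
of $a$. A cut is always followed by a rotation, so after the cut $a$ is not
aligned. Hence the two orders disagree, and $a_<$ is their longest common
initial segment. This determines whether the word ends, and if not, it
determines $u$.
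\endproof

Let $g\in V$ be given by (\ref{table}) with $N=N(g)$. We call the items
$x\mapsto w_ix$ the \emph{atoms} of $g$. Both $g$ and the identity are trees
whose leaves are the atoms.

\begin{lem}
\label{exist}
The coset $gF$ contains the value $p$ of a word of $\M$ with at most $2N$
blocks. Throughout its execution, the entries $o,c,a$ are trees whose leaves
are atoms of $g$, and each block $R(u)$ or $K(u)$ is applied at an interior
node $u$ of the tree $a$. Moreover, $N(p^{-1}g)\le N$.
\end{lem}

\proof
The element $g$ lists its atoms in a certain order $\prec$. Starting from
the identity, proceed as follows. If the first leaf of $a$ is not the
$\prec$-first of its leaves, rotate at the interior node that separates the
latter from the preceding leaf. After this, stop if the leaves of $a$ are in
the order $\prec$. If they are not, cut just after the longest initial
sequence of leaves on which the two orders agree, and repeat.

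Each cut removes at least one atom from $a$, so there are at most $2N$
blocks. By the choice of the cut, a rotation is needed after it. So the
resulting word lies in $\M$. The blocks only split interior nodes, so the
atoms stay intact. At the end, $p$ and $g$ are trees with the same $N$
leaves in the same order. Thus $p^{-1}g\in F$ and $N(p^{-1}g)\le N$.
\endproof

Regard the alphabets of $\M$ and $\L_F$ as disjoint. Lemmas \ref{uniq} and
\ref{exist}, together with Theorem \ref{GS}, give

\begin{thm}
\label{nf}
The language $\L_V=\M\,\L_F$ is regular and contains exactly one word for
each element of $V$.
\end{thm}

\section{The length of normal forms in $V$ and $T$}
\label{length}

A single block can have length of order $N$. We shall see that the average
length of a block is only $O(\log N)$.

Let $t$ be a binary tree with $n$ leaves. The \emph{size} of a node is the
number of leaves below it, a leaf having size $1$. Put
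$\mu(s)=\min(s,n-s)$ and
$$
\Phi(t)=\sum_x\log\mu(\text{size of }x),
$$
where $x$ runs over all nodes other than the root. Then
$0\le\Phi(t)\le2n\log n$.

\begin{lem}
\label{amort}
Suppose that $a$ is a tree $t$ with $n$ leaves, and that a block is applied
at an interior node $u$ of $t$. Let $t'$ be the tree $a$ after the block.
Then the number of instructions in the block is at most
$$
3+11\log n+\Phi(t)-\Phi(t').
$$
\end{lem}

\proof
Let $u$ have length $d$, and put $q=\lfloor d/3\rfloor$. The block has $q+2$
instructions.

First consider a rotation. Both $t$ and $t'$ are assembled from the $d$ side
items of $u$ and the two halves of $a|u$. The nodes of these $d+2$ subtrees
contribute equally to $\Phi(t)$ and $\Phi(t')$. Each tree has $d$ further
nodes other than the root; call them \emph{old} in $t$ and \emph{new} in
$t'$. Let $s_i$ be the total size of the first $i$ side items. The old node
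at depth $i$ has size $n-s_i$, so it contributes $\log\mu(s_i)$.

Fix $j$ with $2\le j\le q$, and write
$$
s=s_{3j-3},\qquad s'=s_{3j},\qquad \delta=s'-s,\qquad m=\min(s,n-s').
$$
Notice that $m\ge1$, and that $m\le\mu(\sigma)\le m+\delta$ for
$s\le\sigma\le s'$. The $j$th instruction creates three new nodes. We
compare them with the old nodes at depths $3j-2$, $3j-1$ and $3j$.

The last of the three new nodes is the new entry $c$. It has size $s'$, so
it contributes the same amount as the old node at depth $3j$. Two of the
three side items lie on the same side. Hence one of the other two new nodes
lies inside $\lambda$ or $\rho$ and has size at most $\delta$. The remaining
new node either lies inside $\lambda$ or $\rho$, or it is $(\rho,c)$ and has
size between $s$ and $s'$. The two remaining old nodes contribute at least
$\log m$ each. So the new contribution exceeds the old one by at most
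$$
\log\delta+\log(m+\delta)-2\log m
=2\theta_j+\log\frac{\delta}{m+\delta},
\quad\text{where }\ \theta_j=\log\frac{m+\delta}{m}.
$$
If $\delta\le m$, then the last logarithm in the sum is at most $-1$. If
$\delta>m$, then it is negative and $\theta_j>1$. In both cases the excess
is at most $3\theta_j-1$. Furthermore,
$$
\theta_j\le\log\frac{s'}{s}+\log\frac{n-s}{n-s'}.
$$
The right hand side telescopes, so $\sum_j\theta_j\le2\log n$.

At most five new nodes have not been considered, and each contributes at
most $\log n$. The old nodes not yet considered contribute nonnegative
amounts. Therefore
$$
\Phi(t')-\Phi(t)\le11\log n-(q-1),
$$
which is the required inequality.

Now consider a cut. The formulas for the instructions show that $t'$ is
obtained from the tree produced by $R(u)$ by deleting the leaves of $a_<$
and suppressing the nodes left with one child. Such a deletion does not
increase $\Phi$. Indeed, distinct nonroot nodes of the smaller tree come
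from distinct nonroot nodes of the larger one. In passing to the smaller
tree, neither the number of leaves below a node nor the number of other
leaves increases. So the inequality for cuts follows from the one for
rotations.
\endproof

Let $g\in V$ and $N=N(g)$. Apply Lemma \ref{amort} to each of the at most
$2N$ blocks from Lemma \ref{exist}, and add the results. The initial value of
$\Phi$ is at most $2N\log N$. So the part of the normal form that belongs to
$\M$ has at most $24N\log N+6N$ letters. By Lemmas \ref{exist} and
\ref{linF}, the part that belongs to $\L_F$ has at most $12N$ letters.

Every prefix of the first part has as its value a tree with $N$ atoms as
leaves. Each letter of the second part adds at most three leaves. So the
value of any prefix has at most $37N$ leaves. Passing to the generating set
$S$ and using (\ref{Nle}), we obtain the following.

\begin{thm}
\label{upper}
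Over every finite symmetric generating set, $V$ has a tame regular set of
normal forms $\L$ in which the word for $g$ has length
$O(N(g)\log(2N(g)))$. In particular, $\Lambda_\L(n)=O(n\log n)$.
\end{thm}

By (\ref{count}), the bound in terms of $N(g)$ cannot be improved for any
set of normal forms, regular or not.

\begin{cor}
The group $T$ has a regular set of normal forms in which the length of each
word is at most a constant times the word length of its value.
\end{cor}

\proof
The order of an element $g\in T$ is a cyclic shift of the order of $\CC$. So
the representative of $gF$ in $\M$ is empty or is a single rotation $R(u)$,
where $u$ has length less than $N(g)$. While $o$ is empty, the instructions
$R_v$ and $R$ preserve the cyclic order, so their values lie in $T$. Thus
$(\{1\}\cup\R)\,\L_F$ is a regular set of normal forms for $T$. Its words have
length $O(N(g))$, and (\ref{Nle}) also holds for the word length in $T$.
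\endproof

\section{Word length of powers}
\label{powers}

Fix $g\in V$ with $N=N(g)\ge2$, and fix $k\ge1$. We want to pass from the
identity to $g^k$ with $O(kN+N^3)$ generators. The idea is to collect
items that undergo the same operation in different copies of $g$ into one
list. Moving a list to another place then costs the same as moving a single
item.

The \emph{cost} of passing from $p$ to $p'$ in $V$ is $|p^{-1}p'|$. A
\emph{list} $[a_1,\dots,a_n]$ is the item $(a_1,(a_2,\dots,(a_{n-1},a_n)\dots))$;
it is $\emp$ if $n=0$. Given a collection of lists whose entries have
images partitioning $\CC$, we record it as the list of these lists in some
order. This is an element of $V$.

Suppose first that the number of lists is bounded. Each of the following
operations, and its inverse, is a rearrangement of boundedly many items and
so costs $O(1)$:
\begin{itemize}
\item moving the first entry of a list to the front of another;
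\item replacing the first entry of a list by its two halves;
\item making a whole list the first entry of another.
\end{itemize}
Hence, with a few auxiliary lists, it costs $O(n)$ to reverse, concatenate
or divide lists of length at most $n$. It also costs $O(n)$ to \emph{unzip}
the list $[(a_1,b_1),\dots,(a_n,b_n)]$ into $[a_1,\dots,a_n]$ and
$[b_1,\dots,b_n]$, or to \emph{zip} them back. Finally, a list of length $n$
can serve as a queue. To remove the first entry and append a new last entry
$q$ times costs $O(q+n)$: keep the appended entries in a second list, and
reverse it whenever the first list runs out.

Now suppose that there are $O(N)$ lists, and that we wish to work with
boundedly many of them. We rearrange the collection into the form $(t,z)$,
where $t$ holds the lists that we need. By Theorem \ref{upper} this costs
$O(N\log N)$, hence $O(N^2)$. We then work on $t$ and rearrange back.
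Working on $t$ instead of the whole element multiplies costs by at most a
constant, since the map sending $h$ to its copy supported on $0\CC$ is a
homomorphism $V\to V$. So each of the above operations on lists of length
$O(k)$ costs
\begin{equation}\label{batch}
O(k+N^2).
\end{equation}

A \emph{network} is a finite directed graph with three kinds of vertices.
A \emph{split} has one incoming edge and an ordered pair of outgoing edges.
A \emph{merge} has an ordered pair of incoming edges and one outgoing edge.
A \emph{dot} has one incoming and one outgoing edge. Each edge $e$ has an
integer \emph{delay} $d(e)\ge0$, and every directed cycle is required to have
positive total delay.

A \emph{state} assigns to each edge $e$ a list of $d(e)$ items, so that the
images of all the items partition $\CC$. When a vertex \emph{fires}, it
removes the first item from each incoming edge and appends one item to each
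outgoing edge. A split outputs the halves of its input, a merge outputs the
pair of its inputs, and a dot outputs its input.

The \emph{stream} of an edge is its initial list followed by the items
appended to it. The $j$th firing of a vertex uses the $j$th items of its
incoming streams. Since the edges of delay zero contain no directed cycle,
all streams are defined by induction, and they do not depend on the order of
firing. We say that $k$ \emph{steps} have been made when each vertex has
fired $k$ times. At that moment the edge $e$ holds the items numbered
$k+1,\dots,k+d(e)$ of its stream.

The element $g$, given by (\ref{table}), defines a network. Take a tree of
$N-1$ splits that divides an item $p$ into the items $p|w_i$. Take a tree of
$N-1$ merges that assembles these items at the addresses $u_i$; its output is
$p\circ g$. Give all these edges delay zero, and join the last merge to the
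first split by an edge of delay $1$. A state is a single item, and $k$ steps
take the identity to $g^k$.

We simplify this network by two operations.
\begin{enumerate}
\item Suppose that an edge $e$ goes from a merge to a split. Replace each of
these vertices by two dots, and $e$ by two edges of delay $d(e)$. For
$i=0,1$, the $i$th input of the merge is thereby joined to the $i$th output
of the split through two dots. A state is transformed by unzipping the list
on $e$.
\item Suppose that the incoming and outgoing edges of a dot are distinct and
have total delay at most $k$. Delete the dot, join the two edges, and add
their delays. A state is transformed by appending the incoming list to the
outgoing one.
\end{enumerate}
Both operations keep the delay of every cycle positive and the delay of
every edge at most $k$. Both transformations of states commute with making
$k$ steps. Indeed, in the first case the new streams consist of the halves of
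the items in the stream of $e$. In the second case the new stream is that of
the outgoing edge.

The first operation can be used at most $N-1$ times, and the second at most
$4(N-1)$ times. So the networks always have $O(N)$ vertices and edges, and we
arrive at a \emph{reduced} network, to which neither operation applies. By
(\ref{batch}), carrying a state through all the operations costs
$O(kN+N^3)$.

\begin{lem}
\label{sim}
In the reduced network, $k$ steps can be made at cost $O(kN+N^3)$.
\end{lem}

\proof
No vertex will fire more than $k$ times, so every edge holds at most $2k$
items. Call several consecutive firings of one vertex a \emph{batch}. A batch
consists of dividing, zipping or unzipping, and concatenating lists. Its cost
is bounded by (\ref{batch}).

A dot whose two edges coincide forms a component by itself. Its $k$ firings
shift one list cyclically, again at cost (\ref{batch}). Every other dot has
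an incoming delay $d\le k$ and an outgoing delay greater than $k-d$. Fire
each such dot $d$ times, in one batch. After this, the first $k$ items of
the stream of every edge leaving such a dot have been supplied.

Consider the subgraph spanned by the splits and merges. It has no edge from a
merge to a split, so a strongly connected component consists of splits only or
of merges only. A split has one incoming edge, and a merge has one outgoing
edge. Therefore a component is a single vertex without a loop, or a directed
cycle without further edges between its vertices. We treat the components in
an order compatible with the edges, firing all their vertices $k$ times. When
we reach a component, the first $k$ items have been supplied on every edge
that enters it from outside. For a single vertex without a loop, one batch
suffices.

Let the component be a cycle $v_1,\dots,v_r$. Let $e_i$ be its edge entering
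$v_i$, and put $D_i=d(e_1)+\dots+d(e_i)$ and $D=D_r$. For $i=1,\dots,r$ in
turn, fire $v_i$ exactly $\min(k,D_i)$ times, in one batch. If $D\ge k$, then
$v_r$ has now fired $k$ times.

If $D<k$, then $e_1$ now holds $D\ge1$ items and the other $e_i$ are empty. We
make $k-D$ \emph{rounds}, in each of which $v_1,\dots,v_r$ fire once. After
the rounds, $v_i$ has fired $D_i+k-D\le k$ times, and $v_r$ has fired $k$
times.

Let us estimate the cost of the rounds for a cycle of splits. A round removes
the first item from $e_1$ and splits it $r$ times. At each split one half
continues around the cycle and the other half leaves it. We put the $r$
halves that leave on an auxiliary list, and append the last continuing half
to $e_1$. Then we store the auxiliary list as a single entry of a list of
\emph{bundles}. Only boundedly many lists are involved, so all the rounds
together cost $O(rk+N^2)$. Afterwards we reverse the list of bundles and
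unzip it $r-1$ times. This produces, one by one, the $r$ lists to be appended
to the edges that leave the cycle. By (\ref{batch}) the total cost is
$O(rk+rN^2)$.

For a cycle of merges we first remove $k-D$ items from each of the $r$ edges
that enter the cycle, and zip these lists into a list of bundles. Each round
takes one bundle and pairs its $r$ entries successively with the first item
of $e_1$. The total cost is again $O(rk+rN^2)$.

In all cases $v_r$ has now fired $k$ times. So one more batch for each of
$v_1,\dots,v_{r-1}$, in this order, completes the cycle.

After all splits and merges have been treated, one more batch for each dot
without a loop completes the $k$ steps. We have used $O(N)$ batches, and the
lengths $r$ of the cycles add up to less than $2N$. The estimate follows.
\endproof

To pass from the identity to $g^k$, we transform the initial state into a
state of the reduced network, make $k$ steps there, and transform back. This
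proves the following theorem; the case $N(g)=1$ is that of the identity.

\begin{thm}
\label{pow}
There is a constant $C$, depending only on $S$, such that
$$
|g^k|\le C\bigl(kN(g)+N(g)^3\bigr)
$$
for all $g\in V$ and $k\ge1$.
\end{thm}

By subadditivity, the limits
$$
\tau(g)=\lim_{k\to\infty}\frac{|g^k|}k,\qquad
\nu(g)=\lim_{k\to\infty}\frac{N(g^k)}k
$$
exist. Theorem \ref{pow} gives $\tau(g)\le CN(g)$. Applied to $g^j$, this
becomes $j\tau(g)\le CN(g^j)$, so $\tau(g)\le C\nu(g)$. The opposite estimate
follows from (\ref{Nle}).

\begin{cor}
There is a constant $C'$ such that
$\nu(g)/C'\le\tau(g)\le C'\nu(g)$ for all $g\in V$.
\end{cor}

\section{Lower bounds for the length of regular normal forms}
\label{lower}

Let $\L\subseteq S^*$ be a regular language with $\pi(\L)=V$ that is tame with
constant $K$. We do not assume that representatives are unique. Fix an
automaton for $\L$ with $Q$ states. In this section constants may depend on
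$\L$.

For large $m$, choose $g$ as in (\ref{count}) and a word $w\in\L$ with value
$g$. Then $\ell(w)\ge c_0m\log m$. Follow an accepting path for $w$ up to its
last visit to the initial state. Then read one more letter, follow the path
up to its last visit to the state just reached, and so on. This divides $w$
into at most $Q$ loops, separated by single letters. So one of the loops has
a label $v$ with
$$
\ell(v)\ge c_1m\log m,
$$
where $c_1>0$ does not depend on $m$. The element $\pi(v)$ is a quotient of
the values of two prefixes of $w$. By tameness, $N(\pi(v))\le2Km$.

Choose words $u$ and $u'$ of length less than $Q$ that lead from the initial
state to the base of this loop, and from there to an accepting state. Then
$uv^ku'\in\L$ for every $k\ge1$, and Theorem \ref{pow} gives
$$
|\pi(uv^ku')|\le2Q+2CKmk+C(2Km)^3.
$$
Given a large $n$, take
$$
m=\lfloor n^{1/4}\rfloor,\qquad k=\Bigl\lfloor\frac n{4CKm}\Bigr\rfloor.
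$$
The preceding bound is then at most $n$. On the other hand, the length of
$uv^ku'$ is at least $c_1km\log m$, which is at least a positive constant
times $n\log n$. Together with Theorem \ref{upper}, this gives

\begin{thm}
\label{low}
Let $\L$ be a tame regular language that maps onto $V$. Then there is $c>0$
such that $\Lambda_\L(n)\ge cn\log n$ for all large $n$. Over every finite
symmetric generating set, this order is attained by a tame regular set of
normal forms.
\end{thm}

The argument also applies under a weaker assumption. Suppose that $\L$ is
regular and that each $g$ with $N(g)\le m$ has a representative in $\L$ all of
whose prefixes have values with at most $h(m)$ leaves. Then the loop above
satisfies $\tau(\pi(v))\le2Ch(m)$. If $h(m)=o(m\log m)$, it follows by letting
first $k$ and then $m$ tend to infinity that $\Lambda_\L(n)/n$ is unbounded.
\vspace{1ex}

So a regular set of normal forms of linear length for $V$, if there is one,
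must sometimes build trees with on the order of $m\log m$ leaves in order to
reach an element with at most $m$ leaves. We leave open whether such a
language exists.

\end{document}
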